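\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\EE{\mathbb E}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\eps{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Lip}{Lip}

\title[The capacitary term for arbitrary $p$-energies]
{The capacitary term in obstacle homogenization\\ for arbitrary $p$-energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sequences of $p$-energies, which may be nonlocal, discrete or degenerate, that $\Gamma$-converge to an integral functional on $W^{1,p}$. We prove that arbitrary obstacles change the limit only by a term $\int|u|^p\,d\mu$. For small random obstacles we identify $\mu$ as the limit of their mean equilibrium measures, under a condition that is sharp for independent obstacles. The main tool is an inequality for nonlinear capacities whose constants do not depend on the energy.
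\end{abstract}

\maketitle

\section{Introduction}

Bourgain, Brezis and Mironescu \cite{BBM} showed that the normalized Gagliardo seminorms $(1-s)[u]^p_{s,p}$ converge to a multiple of $\int|\nabla u|^p$ as $s\uparrow1$. Ponce \cite{P1,P2} proved compactness and $\Gamma$-convergence for general radial kernels, and oscillating coefficients were treated in \cite{BBD}. Focardi \cite{F26} recently combined this limit (the BBM limit) with a pinning condition on small, well separated obstacles. He found that the gradient term survives unchanged, whatever the relative rates, and that the obstacles contribute a zero-order term obtained by summing their capacities.

Such a ``strange term'' was first found for the Laplacian \cite{MK,Kac,RT,CM}. For arbitrary obstacles, Dal Maso and Mosco \cite{DMo} and Dal Maso and Defranceschi \cite{DD} represented it by a measure. Their theory was extended to varying uniformly elliptic operators \cite{DMu} and to a fixed Dirichlet form with regularity properties \cite{DDNT}. For nonlocal energies the term has been computed under geometric assumptions on the obstacles \cite{F10,BF,F26}. The usual tool is a version of the joining lemma of Ansini and Braides \cite{AB}, which has to be proved again for each class of energies.

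Random obstacles were studied in \cite{Kac,PV,GHV,Sa} for the Laplacian, in \cite{BD,SZZ} for local nonlinear energies, and in \cite{DFZ} for fractional energies of fixed order. The result closest to ours is due to Baxter and Nielsen Hernandez \cite{BN}. For a fixed quadratic Dirichlet form, they give sufficient conditions for convergence in terms of expected equilibrium measures. Their proof relies on the associated Markov process, which is not available when $p\neq2$.

In this paper we show that both conclusions of \cite{F26} are instances of general laws. We use no ellipticity, scaling, Poincar\'e inequality or regularity theory for the approximating energies.

\subsection{Overview of the main results}
Let $U\subset\R^n$ be a bounded Lipschitz open set and $p\in(1,\infty)$. To fix ideas, consider
\begin{equation}\label{e:jump}
\E_j(u)=\int_{\overline U\times\overline U}|u(x)-u(y)|^p\,dJ_j(x,y),
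\end{equation}
where the $J_j$ are arbitrary nonnegative measures. This covers BBM kernels with any coefficients, and all weighted graphs. Local energies with degenerate coefficients are also allowed. Suppose that the unconstrained energies $\Gamma$-converge to $\E(u)=\int_Uf(x,\nabla u)\,dx$ on $W^{1,p}(U)$.

Theorem~\ref{t:A} states that, for \emph{any} sets $K_j$, a subsequence of the energies constrained by $u=0$ on $K_j$ $\Gamma$-converges to
\begin{equation}\label{e:limit}
\F^\mu(u):=\int_Uf(x,\nabla u)\,dx+\int_{\overline U}|\tilde u|^p\,d\mu
\end{equation}
for some measure $\mu$. Thus obstacles never change the bulk density, and never create a nonlocal term.

Theorem~\ref{t:B} computes $\mu$ when $K_j$ is a union of many random sets $K_{j,i}$ of small capacity and the energies are equicoercive. Let $\nu_{j,i}$ be the equilibrium measure of $K_{j,i}$ relative to $\E_j$. For independent obstacles the result reads
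\begin{equation}\label{e:law}
\mu=\lim_{j\to\infty}\sum_i\EE\,\nu_{j,i},
\end{equation}
provided the limit can be tested against converging sequences of bounded energy. This proviso is necessary and sufficient for the law to hold at every integer multiple of the density of obstacles. Sufficiency extends to dependent obstacles, with conditional expectations in \eqref{e:law}.

We verify the proviso in two cases. The first is the BBM limit with arbitrary radial kernels, bounded measurable elliptic coefficients, and obstacles of arbitrary random shape (Corollary~\ref{c:BBM}). There every $p>1$ is allowed, including $p=n$, and the scales of kernel, coefficients and obstacles are unrelated. The second is random pinning on general graphs (Corollary~\ref{c:graph}).

Our results require a local limit $\E$, and this cannot be dropped (Remark~\ref{r:local}). In particular they do not contain the fixed-order theorem of \cite{DFZ}. For deterministic obstacles we obtain the form \eqref{e:limit} but not the value of $\mu$, which for the obstacles of \cite{F26} is computed there.

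\subsection{Key results for the proofs}
Theorem~\ref{t:A} follows from lattice inequalities between the constrained and the unconstrained energies. Inequalities of this type describe domination of nonlinear semigroups, see Chill and Claus \cite{CC}. The main point here is that the locality of the additional term is a consequence of the locality of $\E$.

Theorem~\ref{t:B} rests on the following \emph{screening inequality} (Lemma~\ref{l:screen}). If $v$ is a capacitary potential of $S$ and $\nu$ is an equilibrium measure of $K$, then for every $\kappa<1$
\begin{equation}\label{e:screenintro}
\cp(S\cup K)\geq\cp(S)+\kappa\cp(K)-C(p,\kappa)\int v\,d\nu .
\end{equation}
The constant is the same for all energies and all sets. In the opposite direction, $\cp(S\cup K)\leq\cp(S)+\cp(K)-\int v^p\,d\nu$. Hence $K$ adds almost its full capacity exactly when $v$ is small on $K$ in $\nu$-average.

\subsection{Heuristic ideas of the asymptotics}
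For $p=2$, \eqref{e:screenintro} is a Bonferroni inequality for hitting probabilities. For $p\neq2$ potentials cannot be superposed. Instead, we use the ratio $w/v$ to split a competitor $w$ for $S\cup K$ into one competitor for $S$ and one for $K$. The splitting is spread over many levels of this ratio, much as a joining lemma averages over many annuli, but it makes no reference to space. The construction is inspired by Picone's identity \cite{AH} and by Moser's logarithmic estimate.

Random obstacles are then added one at a time. The potential of the earlier ones is small on most of $U$, and a new obstacle is unlikely to fall where it is not. So each obstacle contributes almost its full capacity.

\subsection{Outline of the paper}
Section~\ref{s:prel} introduces the energies and the assumptions. Section~\ref{s:cap} concerns capacities, and Section~\ref{s:screen} proves the screening inequality. Arbitrary obstacles are treated in Section~\ref{s:A} and random ones in Section~\ref{s:B}. Appendix~\ref{s:app} contains an integral representation result.

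\section{Preliminaries and \(p\)-energies}\label{s:prel}

\subsection{Basic notation}
Let $n\geq2$, $p\in(1,\infty)$, $X:=\overline U$ and $W:=W^{1,p}(U)$. We write $W_+$ for the nonnegative functions in $W$, and $\vee$, $\wedge$ for maximum and minimum.

A set is \emph{polar} if its $W^{1,p}(\R^n)$-capacity vanishes, and q.e.\ means outside a polar set. Every $u\in W$ has a quasicontinuous Borel representative $\tilde u$ on $X$. Convergence in $W$ implies q.e.\ convergence of a subsequence (apply \cite[Chapter~4]{HKM} to extensions). A \emph{capacitary measure} is a Borel measure on $X$, with values in $[0,\infty]$, that vanishes on polar sets. For such $\mu$ we define $\F^\mu$ by \eqref{e:limit} on $W$, and as $+\infty$ elsewhere in $L^p(U)$.

To include discrete energies we let the reference measure vary. Let $m_j$ be finite measures on $X$ converging weakly$^*$ to $m=\rho\,dx$, where $\rho,1/\rho\in L^\infty(U)$. Write $\|\cdot\|_j$ for the norm of $L^p(m_j)$. For Borel functions $u_j$ on $X$ and $u\in L^p(U)$, we write $u_j\to u$ if
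\begin{equation}\label{e:conv}
\|u_j-\varphi\|_j\to\|u-\varphi\|_{L^p(m)}\qquad\text{for all }\varphi\in C(X).
\end{equation}
Equivalently, for each $\delta>0$ there is $\varphi\in C(X)$ with $\|u-\varphi\|_{L^p(m)}<\delta$ and $\limsup_j\|u_j-\varphi\|_j<\delta$. This is the convergence used in \cite{GS}. If $m_j=m$ it is strong convergence in $L^p(U)$. The second description shows that $u_j\to u$ and $v_j\to v$ imply $T(u_j,v_j)\to T(u,v)$ for every Lipschitz $T$.

All $\Gamma$-limits refer to \eqref{e:conv}. Countably many $\varphi$ suffice in \eqref{e:conv}, so the arguments of \cite[Chapter~8]{DM} apply. Every sequence of functionals has a $\Gamma$-convergent subsequence, the limit is lower semicontinuous on $L^p(U)$, and the Urysohn property holds.

\subsection{\(p\)-energies}
Call a Lipschitz map $T=(T_1,T_2):\R^2\to\R^2$ \emph{admissible} if $T(0)=0$ and, almost everywhere,
\begin{equation}\label{e:adm}
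\sum_{i=1}^2\bigl(|\partial_1T_i|A+|\partial_2T_i|B\bigr)^p\leq A^p+B^p\qquad\text{for all }A,B\geq0 .
\end{equation}
A \emph{$p$-energy} is a functional $\E$ on the real Borel functions on $X$, with values in $[0,\infty]$, such that $\E(0)=0$, $\E(tu+c)=|t|^p\E(u)$ for $t\neq0$ and $c\in\R$, and
\begin{equation}\label{e:contr}
\E(T_1(u,v))+\E(T_2(u,v))\leq\E(u)+\E(v)\qquad\text{for all admissible }T.
\end{equation}
This is a weak form of the generalized $p$-contraction property of Kajino and Shimizu \cite{KS}.

Admissible maps are $1$-Lipschitz for the $\ell^p$ norm, so \eqref{e:jump} is a $p$-energy. So is $\int_Ug(x,\nabla u)\,dx$ on $W^{1,1}(U)$ whenever $g(x,\cdot)^{1/p}$ is a seminorm. To see this, mollify $T$, use the chain rule, and pass to the limit by weak lower semicontinuity. Sums of $p$-energies are $p$-energies. One may also restrict a $p$-energy to Lipschitz or continuous functions, setting it equal to $+\infty$ elsewhere.

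For $\lambda\geq0$, the functional $F:=\E+\lambda\|\cdot\|_j^p$ also satisfies \eqref{e:contr}. The obvious choices of $T$ give
\begin{gather}
F(u\vee v)+F(u\wedge v)\leq F(u)+F(v),\label{e:sub}\\
F(u^+)+F(u^-)\leq F(u),\label{e:pm}\\
F\bigl((|u|^p+|v|^p)^{1/p}\bigr)\leq F(u)+F(v).\label{e:hid}
\end{gather}
They also give $F(\psi(u))\leq\Lip(\psi)^pF(u)$ if $\psi(0)=0$. For $\E$ itself the condition $\psi(0)=0$ is not needed.

We fix $p$-energies $\E_j$ and set $F_j^\lambda:=\E_j+\lambda\|\cdot\|_j^p$ and $F_j:=F^1_j$. Our assumptions are the following.
\begin{itemize}
\item[(H1)] $\E_j$ $\Gamma$-converges to $\E(u):=\int_Uf(x,\nabla u)\,dx$, extended by $+\infty$ outside $W$. Here $f$ is a Carath\'eodory function, $f(x,\cdot)^{1/p}$ is a norm, and $c^{-1}|\xi|^p\leq f(x,\xi)\leq c|\xi|^p$.
\item[(H2)] Each $\E_j$ is finite only on continuous functions. If $F_j(u_j)$ is bounded along a subsequence, then a further subsequence of $(u_j)_j$ converges.
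\end{itemize}
Theorem~\ref{t:A} uses only (H1). The continuity in (H2) lets us treat thin obstacles without quasicontinuous representatives for $\E_j$.

\section{Capacities and equilibrium measures}\label{s:cap}

In this section we assume (H2). For compact $K\subset X$ and $\lambda\geq1$ set
\[
\cp^\lambda_j(K):=\inf\{F_j^\lambda(u):u\geq1\text{ on }K\},\qquad \cp_j:=\cp_j^1 .
\]
By truncation one may require $0\leq u\leq1$.

\begin{lemma}[Equilibrium measures]\label{l:eq}
For every compact $K\subset X$ there is a measure $\nu$ on $K$ such that
\begin{equation}\label{e:eq}
\nu(K)=\cp_j(K),\qquad\int|u|^p\,d\nu\leq F_j(u)\quad\text{for all }u.
\end{equation}
\end{lemma}

\begin{proof}
For $g\in C(K)$ let $q(g):=\inf\{F_j(u):|u|^p\geq g\text{ on }K\}$. This is finite and positively homogeneous, and it is subadditive by \eqref{e:hid}. Moreover $q(1)=\cp_j(K)$. By the Hahn--Banach theorem there is a linear functional $\ell\leq q$ with $\ell(1)=q(1)$. Since $q(g)=0$ for $g\leq0$, $\ell$ is positive. The measure representing $\ell$ satisfies \eqref{e:eq}.
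\end{proof}

We call any such $\nu$ an \emph{equilibrium measure} of $K$.

\begin{lemma}[Potentials of small sets]\label{l:small}
For every $\eps\in(0,1)$ there are $\delta>0$ and $j_0$ with the following property. If $j\geq j_0$ and $\cp_j(K)<\gamma<\delta$, there is $\phi:X\to[0,1]$ with $\phi=1$ on $K$ and
\[
F_j(\phi)\leq(1+\eps)\gamma,\qquad\|\phi\|_j^p\leq\eps\gamma .
\]
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{e:UI}
\lim_{t\to\infty}\limsup_{j\to\infty}\ \sup\bigl\{\|(|u|-t)^+\|_j^p:F_j(u)\leq1\bigr\}=0 .
\end{equation}
Indeed, by (H2) a sequence violating \eqref{e:UI} would have a subsequence converging to some $u$. For each fixed $t$ the norms would then tend to $\|(|u|-t)^+\|^p_{L^p(m)}$, which is small for large $t$.

Choose $t$ and $j_0$ so that the supremum in \eqref{e:UI} is less than $\eps/2$ for $j\geq j_0$. Take $u\geq1$ on $K$ with $F_j(u)\leq\gamma$, and set
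\[
\phi:=1\wedge\frac{(u-t\gamma^{1/p})^+}{1-t\gamma^{1/p}} .
\]
Both bounds hold once $\delta$ is so small that $t\delta^{1/p}<1$ and $(1-t\delta^{1/p})^{-p}\leq1+\eps$.
\end{proof}

\begin{lemma}[Cost of adding obstacles]\label{l:cost}
Let $K_1,\dots,K_N$ be compact sets with equilibrium measures $\nu_1,\dots,\nu_N$. Let $a$ and $\phi_i$ have finite energy and values in $[0,1]$, with $\phi_i=1$ on $K_i$. Then $b:=a\vee\phi_1\vee\dots\vee\phi_N$ satisfies
\[
F_j(b)\leq F_j(a)+\sum_i\Bigl(F_j(\phi_i)-\int a^p\,d\nu_i\Bigr).
\]
The same inequality holds with $\E_j(b)$ and $\E_j(a)$ in place of $F_j(b)$ and $F_j(a)$.
\end{lemma}

\begin{proof}
Let $b_0:=a$ and $b_i:=b_{i-1}\vee\phi_i$. Since $b_{i-1}\wedge\phi_i\geq a$ on $K_i$, \eqref{e:sub} and \eqref{e:eq} give
\[
F_j(b_i)\leq F_j(b_{i-1})+F_j(\phi_i)-\int a^p\,d\nu_i .
\]
Sum over $i$. The last assertion follows from $\|b\|_j\geq\|a\|_j$.
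\end{proof}

\section{The screening lemma}\label{s:screen}

Here $F=F_j^\lambda$ and $\cp=\cp_j^\lambda$, with $j$ and $\lambda$ fixed. We use only homogeneity and \eqref{e:contr}.

\begin{lemma}[Screening inequality]\label{l:screen}
For every $\kappa\in(0,1)$ there is $C=C(p,\kappa)$ with the following property. Let $S,K\subset X$ be compact, and let $\nu$ be a measure on $K$ with $\int|u|^p\,d\nu\leq F(u)$ for all $u$. Let $v\geq0$ satisfy $F(v)<\infty$ and $v\geq1$ on $S$. Then
\begin{equation}\label{e:screen}
\cp(S\cup K)\geq\cp(S)+\kappa\,\nu(K)-C\int v\,d\nu-C\bigl(F(v)-\cp(S)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the splitting map.} Choose $\theta\in(0,1)$ with $\kappa\theta^{1-p}<1$, and put
\[
\tau:=2^{1-p}(1-\kappa\theta^{1-p}),\qquad r_i:=(2^i/\tau)^{\frac1{p-1}},\qquad c_p:=\bigl(1-2^{-\frac1{p-1}}\bigr)^{-1}.
\]
Then $r_1+\dots+r_i\leq c_pr_i$. Fix $N\in\N$ with $(1-\theta)^{1-p}(c_p/N)^p\leq\tau/2$, and set
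\[
k_0:=1,\qquad k_i:=1+\sum_{l=1}^i2^{l-1}r_l,\qquad M:=k_N .
\]
For $w,v\geq0$ define
\[
P(w,v):=v+\frac1M\Bigl(w-v+\sum_{i=1}^N2^{i-1}(w-r_iv)^+\Bigr),\qquad
Z(w,v):=\frac1N\sum_{i=1}^N(w-r_iv)^+ .
\]
Clearly
\begin{equation}\label{e:PZ}
P(w,v)\geq w\wedge v,\qquad Z(w,v)\geq(w-r_Nv)^+ .
\end{equation}

\emph{Step 2: the pointwise estimate.} We claim that almost everywhere, for all $A,B\geq0$,
\begin{equation}\label{e:point}
M\bigl(|\partial_wP|A+|\partial_vP|B\bigr)^p+\kappa\bigl(|\partial_wZ|A+|\partial_vZ|B\bigr)^p\leq A^p+(M-1)B^p .
\end{equation}
Consider the sector in which exactly the first $i$ positive parts are nonzero, where $0\leq i\leq N$. There $\partial_wP=2^i/M$ and $\partial_vP=1-k_i/M\geq0$. By convexity, the first term in \eqref{e:point} is
\begin{equation}\label{e:first}
M\Bigl(\frac{k_i}M\,\frac{2^iA}{k_i}+\Bigl(1-\frac{k_i}M\Bigr)B\Bigr)^p\leq2^{ip}k_i^{1-p}A^p+(M-k_i)B^p .
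\end{equation}
If $i=0$, then $Z=0$ in the sector, and \eqref{e:point} follows.

Let $i\geq1$. Since $2^i=\tau r_i^{p-1}$, we have
\[
k_i-1\geq2^{i-1}r_i=\frac\tau2r_i^p,\qquad 2^{ip}k_i^{1-p}\leq2^{ip}(2^{i-1}r_i)^{1-p}=2^{p-1}\tau .
\]
Moreover $|\partial_wZ|\leq1$ and $|\partial_vZ|\leq c_pr_i/N$. By convexity again, the second term in \eqref{e:point} is at most
\[
\kappa\theta^{1-p}A^p+(1-\theta)^{1-p}\Bigl(\frac{c_pr_i}N\Bigr)^pB^p\leq\kappa\theta^{1-p}A^p+(k_i-1)B^p .
\]
Adding this to \eqref{e:first} and using $2^{p-1}\tau+\kappa\theta^{1-p}=1$ proves \eqref{e:point}.

\emph{Step 3: conclusion.} By \eqref{e:point}, the map
\[
(s,t)\mapsto(M^{1/p}P,\ \kappa^{1/p}Z)\bigl(|s|,(M-1)^{-1/p}|t|\bigr)
\]
is admissible. Let $w\geq0$ with $w\geq1$ on $S\cup K$. Applying \eqref{e:contr} to the pair $(w,(M-1)^{1/p}v)$ gives
\[
M\,F(P(w,v))+\kappa F(Z(w,v))\leq F(w)+(M-1)F(v).
\]
By \eqref{e:PZ}, $P(w,v)\geq1$ on $S$, so $F(P(w,v))\geq\cp(S)$. Again by \eqref{e:PZ},
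\[
F(Z(w,v))\geq\int\bigl((1-r_Nv)^+\bigr)^p\,d\nu\geq\nu(K)-pr_N\int v\,d\nu .
\]
Taking the infimum over $w$ yields \eqref{e:screen} with $C=\max\{pr_N,M-1\}$.
\end{proof}

\section{Homogenization of arbitrary obstacles}\label{s:A}

Let $\mu_j$ be arbitrary Borel measures on $X$ with values in $[0,\infty]$, and set
\begin{equation}\label{e:Fj}
\F_j(u):=\E_j(u)+\int_X|u|^p\,d\mu_j .
\end{equation}
The constraint $u=0$ on a Borel set $K_j$ corresponds to taking $\mu_j(B)=+\infty$ if $B\cap K_j\neq\emptyset$, and $\mu_j(B)=0$ otherwise. Constraints imposed almost everywhere, as in \cite{F26}, and soft obstacles are included in the same way.

\begin{theorem}[Arbitrary obstacles]\label{t:A}
Assume \textup{(H1)}. Every subsequence of $(\F_j)_j$ has a further subsequence that $\Gamma$-converges to $\F^\mu$ for some capacitary measure $\mu$.
\end{theorem}

\begin{proof}
Pass to a subsequence with $\Gamma$-limit $G$. Then $G\geq\E$ and $G(0)=0$, and $G$ is even and $p$-homogeneous. For $u\in W$ set
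\[
D(u):=G(u)-\E(u)\in[0,\infty].
\]
Since $\E$ is continuous on $W$, $D$ is lower semicontinuous on $W$.

Both \eqref{e:sub} and \eqref{e:pm} hold for $\F_j$, and hence for $G$. For $\E$ they are equalities, because $\E$ is local. Recovery sequences for nonnegative functions will be taken nonnegative.

\emph{Step 1: $D$ is increasing on $W_+$.} Let $0\leq v\leq u$. Take recovery sequences $u_j\to u$ for $\F_j$ and $v_j\to v$ for $\E_j$. By \eqref{e:sub},
\[
\F_j(u_j\wedge v_j)+\E_j(u_j\vee v_j)\leq\F_j(u_j)+\E_j(v_j).
\]
In the limit, $G(v)+\E(u)\leq G(u)+\E(v)$. That is, $D(v)\leq D(u)$.

\emph{Step 2: subadditivity.} Subtracting the equality \eqref{e:sub} for $\E$ from the inequality \eqref{e:sub} for $G$ gives
\[
D(u\vee v)\leq D(u)+D(v)\qquad\text{for }u,v\in W_+ .
\]

\emph{Step 3: equality holds if $u\wedge v=0$.} Take recovery sequences $z_j\to u-v$ for $\E_j$ and $a_j\to u+v$ for $\F_j$, with $a_j\geq0$. We have $z_j^-\wedge(z_j^+\vee a_j)=z_j^-\wedge a_j$. Hence \eqref{e:sub} gives
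\begin{align*}
\E_j(z_j^+\wedge a_j)+\E_j(z_j^+\vee a_j)&\leq\E_j(z_j^+)+\E_j(a_j),\\
\E_j(z_j^-\wedge a_j)+\E_j(|z_j|\vee a_j)&\leq\E_j(z_j^-)+\E_j(z_j^+\vee a_j).
\end{align*}
We may assume $G(u+v)<\infty$, so all terms are finite for large $j$. Add the two inequalities, and use \eqref{e:pm} together with $(z_j^+\wedge a_j)^p+(z_j^-\wedge a_j)^p\leq a_j^p$. We get
\[
\F_j(z_j^+\wedge a_j)+\F_j(z_j^-\wedge a_j)+\E_j(|z_j|\vee a_j)\leq\E_j(z_j)+\F_j(a_j).
\]
In the limit,
\[
G(u)+G(v)+\E(u+v)\leq\E(u-v)+G(u+v).
\]
Since $\E(u\pm v)=\E(u)+\E(v)$, this says $D(u)+D(v)\leq D(u+v)$.

\emph{Step 4: $D(u)=D(u^+)+D(u^-)$ for $u\in W$.} The inequality $\geq$ follows from \eqref{e:pm}. For the converse, take recovery sequences $z_j\to u$ for $\E_j$, and $a_j\to u^+$, $b_j\to u^-$ for $\F_j$, with $a_j,b_j\geq0$. Then $y_j:=(z_j\wedge a_j)\vee(-b_j)$ converges to $u$, and $|y_j|^p\leq a_j^p+b_j^p$. Two applications of \eqref{e:sub} give
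\[
\F_j(y_j)+\E_j(z_j\vee a_j)+\E_j\bigl(z_j\wedge(-b_j)\bigr)\leq\E_j(z_j)+\F_j(a_j)+\F_j(b_j).
\]
As $z_j\vee a_j\to u^+$ and $z_j\wedge(-b_j)\to-u^-$, we obtain $G(u)\leq G(u^+)+G(u^-)$.

By Steps 1--3 and Proposition~\ref{p:rep}, $D(u)=\int\tilde u^p\,d\mu$ on $W_+$ for some capacitary measure $\mu$. Step 4 extends the formula to $W$.
\end{proof}

\begin{remark}\label{r:local}
The locality of $\E$ cannot be omitted. Let $p=2$ and $m_j=m=dx$, and fix $z\in X$. For Borel functions that agree a.e.\ with an element of $W$, consider
\[
\E_j(u)=\int_U|\nabla u|^2\,dx+\int_U|u(x)-u(z)|^2\,dx .
\]
The value $u(z)$ is free. Hence the $\Gamma$-limit is $\int_U|\nabla u|^2+\int_U|u-\bar u|^2$, where $\bar u$ is the mean of $u$. The obstacle $\{z\}$ adds the nonlocal term $|U|\bar u^2$.
\end{remark}

\section{Homogenization of random obstacles}\label{s:B}

Assume (H1) and (H2). For each $j$ let $K_{j,1},\dots,K_{j,N_j}$ be random compact subsets of $X$, possibly empty, and let $K_j$ be their union. Let $\F_j(u)=\E_j(u)$ if $u=0$ on $K_j$, and $\F_j(u)=+\infty$ otherwise.

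We need two measurable choices. First, fix $j$, $\lambda$ and $\eta>0$. Take a countable set $\mathcal Q$ such that the pairs $(q,F_j^\lambda(q))$, $q\in\mathcal Q$, are dense in the graph of $F_j^\lambda$, viewed as a subset of $C(X)\times\R$. Then
\[
\cp_j^\lambda(S)=\inf\{F_j^\lambda(q):q\in\mathcal Q,\ q>1\text{ on }S\}.
\]
So $\cp_j^\lambda$ is Borel for the Hausdorff topology. Truncating the first $q$ that is optimal up to $\eta$ gives a Borel choice of almost optimal competitors. Second, the pairs $(K,\nu)$ as in Lemma~\ref{l:eq} form a Borel set with nonempty compact sections. By \cite[Theorem~18.18]{Ke} there is a Borel choice $K\mapsto\nu_K$ of equilibrium measures.

Set $\nu_{j,i}:=\nu_{K_{j,i}}$ and
\[
\sigma_j:=\sum_i\nu_{j,i},\qquad
\bar\nu_{j,i}:=\EE\bigl[\nu_{j,i}\mid K_{j,1},\dots,K_{j,i-1}\bigr],\qquad
\bar\nu_j:=\sum_i\bar\nu_{j,i}.
\]
For independent obstacles, $\bar\nu_j=\EE\,\sigma_j$. The smallness of the obstacles is expressed by the Lindeberg-type condition
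\begin{equation}\label{e:L}
\sum_i\EE\bigl[\cp_j(K_{j,i})^2\bigr]\to0 .
\end{equation}

We say that $\bar\nu_j$ converges \emph{diffusely} to a finite measure $\nu$ if
\[
\int u_j\,d\bar\nu_j\to\int u\,d\nu
\]
whenever, along any subsequence, $u_j\to u\in\Lip(X)$ with $\sup_X|u_j|+\E_j(u_j)$ bounded. $\Gamma$-convergence \emph{in probability} means that every subsequence has a further subsequence that $\Gamma$-converges almost surely.

\begin{theorem}[The law of mean capacity]\label{t:B}
Assume \textup{(H1)}, \textup{(H2)} and \eqref{e:L}, and let $\nu$ be a finite measure on $X$.
\begin{itemize}
\item[(i)] Suppose that $\bar\nu_j$ converges diffusely to $\nu$ almost surely. Then $\nu$ is capacitary, and $\F_j$ $\Gamma$-converges to $\F^\nu$ in probability.
\item[(ii)] Suppose that the obstacles are independent and $\bar\nu_j(X)\to\nu(X)$. Then $\bar\nu_j$ converges diffusely to $\nu$ if and only if $\nu$ is capacitary and, for every $k\in\N$, the functionals associated with the union of $k$ independent copies of $K_j$ $\Gamma$-converge to $\F^{k\nu}$ in probability.
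\end{itemize}
\end{theorem}

The proof uses two deterministic estimates. In both we fix a realization and a subsequence along which
\begin{equation}\label{e:det}
\max_i\cp_j(K_{j,i})\to0,\qquad\sup_j\sigma_j(X)<\infty,\qquad\F_j\xrightarrow{\ \Gamma\ }\F^\mu .
\end{equation}
Write $\Phi(t):=1-(1-t)^p$ for $t\in[0,1]$.

\begin{proposition}[Upper bound]\label{p:up}
Assume \eqref{e:det}. If $u_j\to u$, $0\leq u_j\leq1$ and $\sup_j\E_j(u_j)<\infty$, then
\[
\F^\mu(u)\leq\liminf_{j\to\infty}\Bigl(\E_j(u_j)+\int\Phi(u_j)\,d\sigma_j\Bigr).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:small} with $\gamma=\cp_j(K_{j,i})+1/(jN_j)$, letting $\eps$ tend to zero slowly with $j$. We obtain $\phi_{j,i}:X\to[0,1]$, equal to $1$ on $K_{j,i}$, such that
\[
\sum_iF_j(\phi_{j,i})\leq\sigma_j(X)+o(1),\qquad\sum_i\|\phi_{j,i}\|_j^p\to0 .
\]
Let $b_j:=(1-u_j)\vee\bigvee_i\phi_{j,i}$. Then $1-b_j$ vanishes on $K_j$ and converges to $u$. By Lemma~\ref{l:cost},
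\[
\E_j(1-b_j)\leq\E_j(u_j)+\sigma_j(X)-\int(1-u_j)^p\,d\sigma_j+o(1).
\]
The claim follows from the $\Gamma$-liminf inequality.
\end{proof}

For $\lambda\in\N$ put $S_{j,i}:=K_{j,1}\cup\dots\cup K_{j,i}$ and $v^\lambda_{j,0}:=0$. Let $v^\lambda_{j,i}:X\to[0,1]$ be a Borel function of $S_{j,i}$ such that
\[
v^\lambda_{j,i}=1\text{ on }S_{j,i},\qquad F_j^\lambda(v^\lambda_{j,i})\leq\cp_j^\lambda(S_{j,i})+\frac1{jN_j}.
\]
Finally, set $v_j^\lambda:=\bigvee_iv^\lambda_{j,i}$.

\begin{proposition}[Lower bound]\label{p:low}
Assume \eqref{e:det}. For all $\lambda\in\N$ and $\kappa\in(0,1)$,
\begin{gather}
\mu(X)\geq\limsup_{j\to\infty}\Bigl(\kappa\,\sigma_j(X)-C(p,\kappa)\sum_i\int v^\lambda_{j,i-1}\,d\nu_{j,i}\Bigr),\label{e:low1}\\
\limsup_{j\to\infty}F_j^\lambda(v_j^\lambda)\leq\mu(X).\label{e:low2}
\end{gather}
\end{proposition}

\begin{proof}
Let $u_j\to1$ be a recovery sequence for $\F_j$. Testing the capacity with $1-u_j$ gives
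\begin{equation}\label{e:capmu}
\limsup_j\cp_j^\lambda(K_j)\leq\F^\mu(1)=\mu(X).
\end{equation}
Since $F_j\leq F_j^\lambda$, Lemma~\ref{l:screen} applies with $S=S_{j,i-1}$, $K=K_{j,i}$, $\nu=\nu_{j,i}$ and $v=v^\lambda_{j,i-1}$. Summing over $i$,
\[
\cp_j^\lambda(K_j)\geq\kappa\,\sigma_j(X)-C\sum_i\int v^\lambda_{j,i-1}\,d\nu_{j,i}-\frac Cj .
\]
Together with \eqref{e:capmu}, this proves \eqref{e:low1}.

Next let $y_i:=v^\lambda_{j,0}\vee\dots\vee v^\lambda_{j,i}$. Since $y_{i-1}\wedge v^\lambda_{j,i}=1$ on $S_{j,i-1}$, \eqref{e:sub} gives
\[
F_j^\lambda(y_i)-\cp_j^\lambda(S_{j,i})\leq F_j^\lambda(y_{i-1})-\cp_j^\lambda(S_{j,i-1})+\frac1{jN_j}.
\]
Hence $F_j^\lambda(v_j^\lambda)\leq\cp_j^\lambda(K_j)+1/j$, and \eqref{e:low2} follows from \eqref{e:capmu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $\chi_{j,i}:X\to[0,1]$ be continuous functions that depend measurably on $K_{j,1},\dots,K_{j,i-1}$ only. Martingale differences are orthogonal, so \eqref{e:L} implies
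\begin{equation}\label{e:mart}
\EE\Bigl[\Bigl(\sum_i\int\chi_{j,i}\,d(\nu_{j,i}-\bar\nu_{j,i})\Bigr)^2\Bigr]\leq\sum_i\EE\bigl[\cp_j(K_{j,i})^2\bigr]\to0 .
\end{equation}

\emph{Proof of} (i). Choose Lipschitz functions $u^l$, $l\in\N$, that are uniformly dense in $C(X;[0,1])$ and include the constant $1$. Let $u^l_j\to u^l$ be deterministic recovery sequences for $\E_j$ with values in $[0,1]$.

Given a subsequence, extract a further one along which, almost surely, $\max_i\cp_j(K_{j,i})\to0$ and the sum in \eqref{e:mart} tends to zero for each of the countably many choices
\[
\chi_{j,i}=1,\qquad\chi_{j,i}=\Phi(u_j^l),\qquad\chi_{j,i}=v^\lambda_{j,i-1}.
\]
Fix a realization for which this holds and $\bar\nu_j$ converges diffusely to $\nu$. Then $\sigma_j(X)\to\nu(X)$. By Theorem~\ref{t:A} and the Urysohn property, it suffices to show that $\mu=\nu$ whenever a further subsequence $\Gamma$-converges to $\F^\mu$.

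Proposition~\ref{p:up} and diffuse convergence give
\[
\int(u^l)^p\,d\mu\leq\int\Phi(u^l)\,d\nu\qquad\text{for all }l .
\]
In particular $\mu$ is finite, so the inequality extends to all of $C(X;[0,1])$. Letting the test functions decrease to the characteristic function of a closed set, we obtain $\mu\leq\nu$.

It remains to show that $\mu(X)\geq\nu(X)$. Set
\[
\omega(\lambda):=\limsup_j\ \sup\Bigl\{\int v\,d\bar\nu_j:0\leq v\leq1,\ F_j^\lambda(v)\leq\nu(X)+1\Bigr\}.
\]
Then $\omega(\lambda)\to0$ as $\lambda\to\infty$. Otherwise a diagonal argument would give, along a subsequence, functions $v_j\to0$ with values in $[0,1]$, bounded energy and $\liminf_j\int v_j\,d\bar\nu_j>0$. This contradicts diffuse convergence.

Since $v^\lambda_{j,i-1}\leq v_j^\lambda$, the choice of the subsequence and \eqref{e:low2} give
\[
\limsup_j\sum_i\int v^\lambda_{j,i-1}\,d\nu_{j,i}\leq\limsup_j\int v_j^\lambda\,d\bar\nu_j\leq\omega(\lambda).
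\]
Thus \eqref{e:low1} yields $\mu(X)\geq\kappa\,\nu(X)-C(p,\kappa)\,\omega(\lambda)$. Let $\lambda\to\infty$ and then $\kappa\to1$.

\emph{Proof of} (ii). For $k$ independent copies, \eqref{e:L} still holds and the mean measure is $k\bar\nu_j$. So the ``only if'' part follows from (i).

Conversely, let $u_j\to u\in\Lip(X)$ along a subsequence, with $u_j$ uniformly bounded and $\E_j(u_j)\leq L$. Let $\psi:\R\to[0,1]$ be Lipschitz, and choose a subsequence that realizes the lower limit of $\int\Phi(\psi(u_j))\,d\bar\nu_j$. By the hypothesis and \eqref{e:mart}, along a further subsequence we may apply Proposition~\ref{p:up} almost surely to $k$ copies and to $\psi(u_j)$. This gives
\[
k\int\psi(u)^p\,d\nu\leq\Lip(\psi)^pL+k\liminf_j\int\Phi(\psi(u_j))\,d\bar\nu_j .
\]
Divide by $k$ and let $k\to\infty$. Then let $\psi$ increase to the characteristic function of an open set $I\subset\R$. We find
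\[
\nu(\{u\in I\})\leq\liminf_j\bar\nu_j(\{u_j\in I\}).
\]
The total masses converge. By the portmanteau theorem, the image of $\bar\nu_j$ under $u_j$ converges weakly to the image of $\nu$ under $u$. Hence $\int u_j\,d\bar\nu_j\to\int u\,d\nu$.
\end{proof}

We now apply the theorem to the BBM limit. Let $m_j=m=dx$. Let $\varrho_j\geq0$ be radial probability densities on $\R^n$ converging to the Dirac mass at $0$, and put $k_j(z):=|z|^{-p}\varrho_j(z)$. Given Borel coefficients with $\Lambda^{-1}\leq a_j\leq\Lambda$, set
\begin{equation}\label{e:BBM}
\E_j(u):=\int_{U\times U}a_j(y,z)|u(y)-u(z)|^pk_j(y-z)\,dy\,dz,\qquad u\in\Lip(X).
\end{equation}
Up to a convergent normalizing factor, the Gagliardo energies of \cite{F26} are of this form.

Ponce's compactness theorem \cite[Theorem~1.2]{P1} states that, on a bounded Lipschitz set, sequences bounded in $L^p$ with bounded energies \eqref{e:BBM} are precompact in $L^p$. So (H2) holds. If $a_j=1$, then (H1) holds by \cite{BBM} and \cite[Theorem~8]{P2}, with $f(x,\xi)$ equal to the average of $|\xi\cdot e|^p$ over the unit sphere.

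For compactly supported Lipschitz $\phi$ and compact $T\subset\R^n$ define
\begin{gather*}
F_j^0(\phi):=\int_{\R^n\times\R^n}|\phi(y)-\phi(z)|^pk_j(y-z)\,dy\,dz+\int_{\R^n}|\phi|^p\,dy,\\
\Cp_j(T):=\inf\{F_j^0(\phi):\phi\geq1\text{ on }T\}.
\end{gather*}
Consider the obstacles $K_{j,i}=(x_{j,i}+T_{j,i})\cap X$, where all centres and shapes are independent. Each shape is distributed as a random compact set $T_j\subset B_{r_j}$, with $r_j\to0$. The laws of the centres add up to $h_j\,dx$ on $U$, with $h_j\leq CN_j$. This covers uniformly distributed centres, and Delone sets randomly perturbed at the scale of their spacing.

\begin{corollary}[Random obstacles in the BBM limit]\label{c:BBM}
Let the energies \eqref{e:BBM} satisfy \textup{(H1)}, and assume that
\[
\sup_jN_j\,\EE\Cp_j(T_j)<\infty,\qquad N_j\,\EE\bigl[\Cp_j(T_j)^2\bigr]\to0 .
\]
Then the functions $g_j(x):=h_j(x)\,\EE\cp_j((x+T_j)\cap X)$ are uniformly bounded. If $g_j\overset*\rightharpoonup g$ in $L^\infty(U)$, then $\F_j$ $\Gamma$-converges in probability to
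\[
\int_Uf(x,\nabla u)\,dx+\int_Ug|u|^p\,dx .
\]
If $a_j=1$, one may replace $g_j$ by $h_j\,\EE\Cp_j(T_j)$.
\end{corollary}

\begin{proof}
We have $\cp_j((x+T)\cap X)\leq\Lambda\Cp_j(T)$, which gives the bound on $g_j$ and \eqref{e:L}. Since $r_j\to0$, $\bar\nu_j$ converges weakly$^*$ to $g\,dx$. Lipschitz functions have bounded energies. Hence diffuse convergence follows once we show that
\begin{equation}\label{e:diffuse}
\int|v_j|^p\,d\bar\nu_j\to0\quad\text{whenever }\|v_j\|_{L^p(U)}\to0\text{ and }\sup_j\E_j(v_j)<\infty .
\end{equation}

Ponce's theorem gives \eqref{e:UI} on a unit cube. By homogeneity and summation over a tiling, \eqref{e:UI} holds for $F_j^0$ on $\R^n$. So Lemma~\ref{l:small} holds for $F_j^0$ as well. Fix $\eps\in(0,1)$, the corresponding $\delta$, and $j$ large. For every $T$ and every $\gamma>\Cp_j(T)$ there is then $\phi:\R^n\to[0,1]$, equal to $1$ on $T$, with
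\[
F_j^0(\phi)\leq2\gamma,\qquad\|\phi\|^p_{L^p(\R^n)}\leq\eps\gamma+\gamma^2/\delta .
\]
Indeed, for $\gamma\geq\delta$ any competitor with $F_j^0(\phi)\leq\gamma$ will do.

Put $\phi_x:=\phi(\cdot-x)$. By \eqref{e:eq}, $\int|v|^p\,d\nu_{(x+T)\cap X}\leq F_j(v\phi_x)$. Moreover
\[
|(v\phi_x)(y)-(v\phi_x)(z)|^p\leq2^{p-1}\Bigl(|v(y)|^p|\phi_x(y)-\phi_x(z)|^p+\phi_x(z)^p|v(y)-v(z)|^p\Bigr).
\]
Integrating in $x$ and using Fubini's theorem,
\[
\int_U\int|v|^p\,d\nu_{(x+T)\cap X}\,dx\leq C\Bigl(F_j^0(\phi)\|v\|^p_{L^p(U)}+\|\phi\|^p_{L^p(\R^n)}\E_j(v)\Bigr).
\]
Let $\gamma\downarrow\Cp_j(T)$, average over $T$, and use $h_j\leq CN_j$. This gives $\limsup_j\int|v_j|^p\,d\bar\nu_j\leq C\eps$, which proves \eqref{e:diffuse}. Theorem~\ref{t:B}(i) now applies.

Finally let $a_j=1$, so that $\cp_j\leq\Cp_j$. Given $U'\Subset U$, take a Lipschitz cut-off $\chi$ supported in $U$ and equal to $1$ near $\overline{U'}$. Since $\int|\chi(y)-\chi(z)|^pk_j(y-z)\,dz\leq\Lip(\chi)^p$, for every $\eta>0$ we have
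\[
F_j^0(\chi\phi)\leq(1+\eta)F_j(\phi)+C_{\eta,\chi}\|\phi\|^p_{L^p(U)} .
\]
Apply this to the functions given by Lemma~\ref{l:small}. For $j$ large, $x\in U'$ and $T\subset B_{r_j}$ with $\Cp_j(T)<\delta$, we get
\[
\Cp_j(T)\leq\bigl((1+\eta)(1+\eps)+C_{\eta,\chi}\eps\bigr)\cp_j(x+T).
\]
The remaining shapes contribute at most $CN_j\EE[\Cp_j(T_j)^2]/\delta\to0$. Letting $\eps\to0$ and then $\eta\to0$, we see that $g_j-h_j\EE\Cp_j(T_j)\to0$ locally uniformly in $U$.
\end{proof}

\begin{corollary}[Random pinning on graphs]\label{c:graph}
Let $\E_j$ satisfy \textup{(H1)} and \textup{(H2)}, and let $m_j$ have finite support $X_j$. Pin each $x\in X_j$ independently with probability $\beta_j$, and set
\[
g_j(x):=\beta_j\frac{\cp_j(\{x\})}{m_j(\{x\})} .
\]
Assume that $\max_{x\in X_j}\cp_j(\{x\})\to0$, that the $g_j$ are uniformly integrable with respect to $m_j$, and that $g_jm_j\overset*\rightharpoonup\nu$. Then $\F_j$ $\Gamma$-converges to $\F^\nu$ in probability.
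\end{corollary}

\begin{proof}
The equilibrium measure of $\{x\}$ is $\cp_j(\{x\})\delta_x$. Hence $\bar\nu_j=g_jm_j$, and \eqref{e:L} holds. If $u_j\to u\in\Lip(X)$ and the $u_j$ are uniformly bounded, uniform integrability gives $\int|u_j-u|g_j\,dm_j\to0$. So the convergence is diffuse, and Theorem~\ref{t:B}(i) applies.
\end{proof}

\appendix
\section{Integral representation}\label{s:app}

The results below are variants of those in \cite{DM83,CC}. We include proofs in the form we need. Call a functional $D$ on a lattice cone of nonnegative functions \emph{$p$-additive} if it is increasing and $p$-homogeneous, $D(0)=0$, and
\[
D(u\vee v)\leq D(u)+D(v),\quad\text{with equality if }u\wedge v=0 .
\]

\begin{lemma}\label{l:riesz}
Let $Y$ be a compact metric space, and let $D$ be finite and $p$-additive on the nonnegative Lipschitz functions on $Y$. Then $D(\varphi)=\int\varphi^p\,d\sigma$ for some finite Borel measure $\sigma$.
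\end{lemma}

\begin{proof}
For open $A$ let $\sigma(A):=\sup\{D(\varphi):0\leq\varphi\leq1,\ \operatorname{supp}\varphi\subset A\}$. This set function is increasing, inner regular, and superadditive on disjoint sets. It is also subadditive. Indeed, if $\operatorname{supp}\varphi\subset A\cup B$, then $\varphi\leq\chi_A\vee\chi_B$ for suitable cut-offs supported in $A$ and $B$. By the De Giorgi--Letta criterion \cite[Theorem~1.53]{AFP}, $\sigma$ extends to a Borel measure.

Given $\varphi$, choose levels $t_0<0<t_1<\dots<t_N$ with $t_N>\max\varphi$ and $\sigma(\{\varphi=t_i\})=0$ for all $i$. Monotonicity and additivity on disjoint functions give
\[
D(\varphi)\geq\sum_{i\geq1}t_i^p\,\sigma(\{t_i<\varphi<t_{i+1}\}).
\]
Monotonicity and subadditivity give, for every $\delta>0$,
\[
D(\varphi)\leq\sum_{i\geq0}t_{i+1}^p\,\sigma(\{t_i-\delta<\varphi<t_{i+1}+\delta\}).
\]
Let $\delta\to0$, and then let the mesh tend to zero.
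\end{proof}

\begin{proposition}\label{p:rep}
Let $D:W_+\to[0,\infty]$ be $p$-additive and lower semicontinuous for the norm of $W$. Then $D(u)=\int_X\tilde u^p\,d\mu$ for some capacitary measure $\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: a function of maximal support.} Let $(u_k)_k$ be dense in $\{D<\infty\}$, and set $w:=\sum_k\eps_k(u_k\wedge1)$ with $\eps_k>0$. Each partial sum is at most $\bigvee_k2^k\eps_ku_k$. If the $\eps_k$ are small enough, the series converges in $W$, $w\leq1$, and
\[
D(w)\leq\sum_k2^{kp}\eps_k^pD(u_k)<\infty .
\]
Let $Z:=\{\tilde w=0\}$. Every $\tilde u_k$ vanishes q.e.\ on $Z$. By density, so does $\tilde u$ whenever $D(u)<\infty$.

\emph{Step 2: multiples of $w$.} By Lemma~\ref{l:riesz} there is a finite measure $\sigma$ on $X$ such that
\begin{equation}\label{e:repw}
D(\varphi w)=\int\tilde\varphi^p\,d\sigma
\end{equation}
for all nonnegative Lipschitz $\varphi$. Let $E$ be compact and polar. Take Lipschitz $\varphi_k:X\to[0,1]$ with $\varphi_k=1$ on $E$ and $\varphi_k\to0$ in $W$. Then $(1-\varphi_k)w\to w$ in $W$, so $\sigma(X)=D(w)\leq\sigma(X\setminus E)$. Thus $\sigma$ vanishes on polar sets.

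Now let $\varphi\in W_+$ be bounded. Approximate it, in $W$ and q.e., by uniformly bounded nonnegative Lipschitz functions. Lower semicontinuity gives $\leq$ in \eqref{e:repw}.

To get equality, apply Lemma~\ref{l:riesz} to $\psi\mapsto D(\psi(\varphi)w)$ on $Y=[0,\|\varphi\|_\infty]$. The inequality just proved, applied to $\psi(\varphi)$, shows that the representing measure is at most the image of $\sigma$ under $\tilde\varphi$. Both have total mass $D(w)$, so they coincide. Choosing $\psi(t)=t$ proves \eqref{e:repw} for $\varphi$.

\emph{Step 3: general functions.} Define the capacitary measure
\[
\mu(B):=\int_{B\setminus Z}\tilde w^{-p}\,d\sigma\quad\text{if $B\cap Z$ is polar},\qquad\mu(B):=+\infty\quad\text{otherwise}.
\]
If $\tilde u$ does not vanish q.e.\ on $Z$, both $D(u)$ and $\int\tilde u^p\,d\mu$ are infinite. So assume that it does. Both functionals are increasing and lower semicontinuous, so their equality passes to limits in $W$ from below. It therefore suffices to treat $(u-\eps)^+$ with $u$ bounded and $\eps>0$.

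Choose an open set $O$ of small capacity such that $\tilde u$ and $\tilde w$ are continuous on $X\setminus O$ and $\tilde u=0$ on $Z\setminus O$. By compactness there is $t>0$ such that $\tilde u<\eps$ on $\{\tilde w\leq t\}\setminus O$. Take $e\in W$ of small norm with $0\leq e\leq1$ and $\tilde e=1$ q.e.\ on $O\cap X$.

Then $u':=(u-\eps)^+(1-e)$ vanishes q.e.\ on $\{\tilde w\leq t\}$. Hence $u'=\varphi w$, where $\varphi:=u'/(w\vee t)$ is a bounded element of $W_+$. By \eqref{e:repw}, $D(u')=\int(\tilde u')^p\,d\mu$. As the capacity of $O$ tends to zero, $u'\to(u-\eps)^+$ in $W$ from below. This concludes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} W. Allegretto, Y. X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford, 2000.
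\bibitem{AB} N. Ansini, A. Braides, \emph{Asymptotic analysis of periodically-perforated nonlinear media}, J. Math. Pures Appl. 81 (2002).
\bibitem{BD} M. Balzano, T. Durante, \emph{The $p$-Laplacian in domains with small random holes}, Boll. Unione Mat. Ital. (2003).
\bibitem{BN} J. R. Baxter, M. Nielsen Hernandez, \emph{Stopping time convergence for processes associated with Dirichlet forms}, arXiv:1705.09876.
\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS, 2001.
\bibitem{BBD} A. Braides, G. C. Brusca, D. Donati, \emph{Another look at elliptic homogenization}, Milan J. Math. 92 (2024).
\bibitem{BF} G. C. Brusca, G. Fusco, \emph{Emergence of a convex strange term via homogenization of non-local energies at the critical exponent}, arXiv:2609.11371.
\bibitem{CC} R. Chill, B. Claus, \emph{Domination of nonlinear semigroups generated by regular, local Dirichlet forms}, arXiv:2311.16341.
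\bibitem{CM} D. Cioranescu, F. Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
\bibitem{DM83} G. Dal Maso, \emph{On the integral representation of certain local functionals}, Ricerche Mat. 32 (1983).
\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.
\bibitem{DDNT} G. Dal Maso, V. De Cicco, L. Notarantonio, N. A. Tchou, \emph{Limits of variational problems for Dirichlet forms in varying domains}, J. Math. Pures Appl. 77 (1998).
\bibitem{DD} G. Dal Maso, A. Defranceschi, \emph{Limits of nonlinear Dirichlet problems in varying domains}, Manuscripta Math. 61 (1988).
\bibitem{DMo} G. Dal Maso, U. Mosco, \emph{Wiener's criterion and $\Gamma$-convergence}, Appl. Math. Optim. 15 (1987).
\bibitem{DMu} G. Dal Maso, F. Murat, \emph{Asymptotic behaviour and correctors for linear Dirichlet problems with simultaneously varying operators and domains}, arXiv:math/0205225.
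\bibitem{DFZ} F. Deangelis, M. Focardi, C. I. Zeppieri, \emph{Stochastic homogenization of fractional obstacle problems}, arXiv:2604.09896.
\bibitem{F10} M. Focardi, \emph{Aperiodic fractional obstacle problems}, Adv. Math. 225 (2010).
\bibitem{F26} M. Focardi, \emph{The Bourgain, Brezis, Mironescu localization for deterministic obstacle problems}, arXiv:2610.25515.
\bibitem{GS} N. Garc\'ia Trillos, D. Slep\v cev, \emph{Continuum limit of total variation on point clouds}, Arch. Ration. Mech. Anal. 220 (2016).
\bibitem{GHV} A. Giunti, R. H\"ofer, J. J. L. Vel\'azquez, \emph{Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes}, Comm. Partial Differential Equations 43 (2018).
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford, 1993.
\bibitem{Kac} M. Kac, \emph{Probabilistic methods in some problems of scattering theory}, Rocky Mountain J. Math. 4 (1974).
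\bibitem{KS} N. Kajino, R. Shimizu, \emph{Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets}, arXiv:2404.13668.
\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{MK} V. A. Marchenko, E. Ya. Khruslov, \emph{Boundary Value Problems in Domains with Fine-Granulated Boundaries}, Naukova Dumka, 1974.
\bibitem{PV} G. C. Papanicolaou, S. R. S. Varadhan, \emph{Diffusion in regions with many small holes}, in Stochastic Differential Systems, Springer, 1980.
\bibitem{P1} A. C. Ponce, \emph{An estimate in the spirit of Poincar\'e's inequality}, J. Eur. Math. Soc. 6 (2004).
\bibitem{P2} A. C. Ponce, \emph{A new approach to Sobolev spaces and connections to $\Gamma$-convergence}, Calc. Var. Partial Differential Equations 19 (2004).
\bibitem{RT} J. Rauch, M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. 18 (1975).
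\bibitem{Sa} N. Sato, \emph{Homogenization for the Poisson equation in domains perforated by random closed sets}, arXiv:2602.19579.
\bibitem{SZZ} L. Scardia, K. Zemas, C. I. Zeppieri, \emph{Homogenisation of nonlinear Dirichlet problems in randomly perforated domains under minimal assumptions on the size of perforations}, Probab. Theory Related Fields.
\end{thebibliography}

\end{document}
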